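\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\Fq{\F_q}
\def\FQ{\F_Q}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\mL{\mathscr{L}}
\def\GL{\textup{GL}}
\def\Aut{\textup{Aut}}
\def\Tr{\textup{Tr}}
\def\dec{\textup{dec}}
\def\eps{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ms}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\textbf{Rank-Metric Lattices and Elliptic Curves}}
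\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the characteristic polynomial of every rank-metric lattice $\mL_i(n,m;q)$ with $n\le5$, for all $m$ and $q$. For $n=5$ the answer involves a sum over the elliptic curves over $\Fq$, and Ramanujan's function $\tau$ appears when $m=6$. We then determine all pairs $(i,n)$ for which the Whitney numbers of the first kind are polynomials in $q$ for every $m$. This happens if and only if $n\le4$ or $i\in\{1,n-1,n\}$. For $i\in\{2,3\}$ and $n\ge5$, polynomiality fails for every $m\ge6$.
\end{abstract}

\section*{Introduction}

The \textit{rank-metric lattice} $\mL_i(n,m;q)$ consists of the subspaces of $\F_{q^m}^n$ spanned by vectors of rank at most $i$. Its characteristic polynomial records how many codes of each dimension have minimum rank distance greater than $i$. This paper computes that polynomial in small length, and decides in every length whether it depends polynomially on $q$ for all $m$.

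Cotardo and Ravagnani~\cite{CR} introduced these lattices and settled the supersolvable ones, which are those with $i\in\{1,n-1,n\}$ or $m\le i$. They also found a formula for $\mL_2(4,4;q)$, assuming that its second Whitney number is a polynomial in $q$. Cotardo, Ravagnani and Zullo~\cite{CRZ} removed the assumption. They also treated $\mL_2(n,3;q)$ for $n\in\{4,5,6\}$ and counted the two-dimensional MRD codes in $\F_{2^m}^m$. Their MRD counts rest on classifications of scattered linear sets. The next such classification, in $\textup{PG}(1,q^5)$, was recently completed by Longobardi and Pepe~\cite{LP}, building on~\cite{LLZ}. To our knowledge, no exact count of MRD codes of length $n$, dimension $2\le k\le n-2$ and extension degree $m>n$ was known for general $q$.

In Sections~\ref{sec:four} and~\ref{sec:five} we compute the characteristic polynomial of all the remaining lattices with $n\le5$, with no assumption on $m$ or $q$. In length five the main step is a weighted count of plane cubics. Cubics entered this subject in the work of De Boeck and Van de Voorde~\cite{DV} on linear sets of rank five in $\textup{PG}(1,q^5)$, and weighted counts of cubics were used for Reed--Muller codes in~\cite{Kap}. The outcome is not a polynomial. For instance, for a prime $q$ the number of two-dimensional MRD codes in $\F_{q^6}^5$ is $|\textup{PGL}_5(q)|/30$ times
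\begin{equation}\label{eq:tau}
11q^{12}-11q^{11}-11q^{10}-11q^9-5q^8+11q^7+27q^6+32q^5+4q^4+10q^3+5q^2-\tau(q),
\end{equation}
where $\tau$ is Ramanujan's function. In Section~\ref{sec:hecke} we show that $m=6$ is the exact threshold in length five. We also extend the failure of polynomiality to $i\in\{2,3\}$, all $n\ge5$ and all $m\ge6$.

Section~\ref{sec:poly} treats arbitrary $(i,n)$. We prove that if $n\ge5$ and $2\le i\le n-2$, then polynomiality fails for infinitely many $m$. Thus the pairs $(i,n)$ for which it always holds are $(2,4)$ and the supersolvable ones, $i\in\{1,n-1,n\}$. For $4\le i\le n-2$ we do not determine the exact set of $m$ for which it fails.

\section{Lattices and Codes}

We first recall how the characteristic polynomial is recovered from code counts.

\begin{notation}
Throughout, $q$ is a prime power, $m\ge1$ and $Q=q^m$. We let $\eps=1$ if $m$ is even and $\eps=0$ otherwise. We write
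\[
[j]=\frac{q^j-1}{q-1},\qquad (x)_j=\prod_{t=0}^{j-1}(x-q^t),\qquad g_n=|\textup{PGL}_n(q)|.
\]
\textbf{Rational} points, curves and subspaces are those defined over $\Fq$. We read $\binom xj$ as a polynomial in $x$.
\end{notation}

The \textbf{rank} of $v\in\FQ^n$ is the dimension of the $\Fq$-span of its entries. A \textbf{code} is an $\FQ$-subspace $C\le\FQ^n$, and $d(C)$ is the least rank of a non-zero codeword. If $\dim C=k\ge1$ then $d(C)\le n-k+1$, and we call $C$ \textbf{MRD} when equality holds. For $0<k<n$, MRD codes exist only if $m\ge n$, and their duals are MRD~\cite{Del,Gab}. We denote by $M_n(m)$ the number of two-dimensional MRD codes in $\FQ^n$.

The \textbf{Whitney number} $w_j(i,n,m;q)$ is the sum of the M\"obius values $\mu(0,X)$ over the $j$-dimensional $X\in\mL_i(n,m;q)$, and $\chi(\mL_i(n,m;q);\lambda)=\sum_jw_j\lambda^{n-j}$. Let $\alpha_k=\alpha_k(i,n,m;q)$ count the $k$-dimensional codes with no non-zero word of rank at most $i$. By \cite[Theorem~3.1]{Rav} (see also~\cite{CR}) and the $Q$-binomial theorem,
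\begin{equation}\label{eq:chi}
\chi(\mL_i(n,m;q);\lambda)=\sum_{k=0}^{n-i}\alpha_k\,\Pi_{n-k},\qquad\text{where }\ \Pi_r=\prod_{t=0}^{r-1}(\lambda-Q^t).
\end{equation}
Here $\alpha_0=1$ and $\alpha_1=\frac1{Q-1}\sum_{j>i}\qbin nj(Q)_j$. This settles $i\ge n-1$. For $i=1$ we have $\chi=(\lambda)_n$ by~\cite{CR}.

\begin{definition}
A function on the prime powers is a \textbf{polynomial in $q$} if it agrees with an element of $\Q[x]$. For fixed $(i,n,m)$, we say that $\mL_i(n,m;q)$ is \textbf{polynomial} if all the $w_j$ are polynomials in $q$. By~\eqref{eq:chi}, this holds if and only if all the $\alpha_k$ are.
\end{definition}

We will use freely that a rational function with integer values at infinitely many integers is a polynomial.

Let $V=\Fq^n$ and view codes inside $V^*\otimes\FQ$. The rank of a codeword is then the codimension of its kernel in $V$. For a $k$-dimensional code $C$, let $R_C\le\bigwedge^kV$ be the space of rational vectors annihilating the Pl\"ucker vector of $C$. A non-zero codeword vanishes on a $k$-dimensional $S\le V$ if and only if $\bigwedge^kS\le R_C$. Hence $C$ is MRD if and only if $R_C$ contains no non-zero decomposable vector. Compare~\cite{Sko} for MDS codes.

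\section{The Characteristic Polynomial of $\mL_2(4,m;q)$}\label{sec:four}

In this section we set up a counting method for two-dimensional codes of length $n\in\{4,5\}$ and use it to prove the following result.

\begin{theorem}\label{thm:four}
For all $m$ and $q$ we have $\chi(\mL_2(4,m;q);\lambda)=\Pi_4+\alpha_1\Pi_3+M_4(m)\Pi_2$, where
\begin{multline*}
M_4(m)=(Q-q)(Q-q^3)\Big(Q^2-(q^4+2q^2)Q+\tfrac12q^4(q^4-q^3+2q^2-q+3)\Big)\\+\tfrac\eps2\,q^7(q-1)^3(q^3-1).
\end{multline*}
\end{theorem}

For $m=4$ this is the formula of~\cite{CR,CRZ}.

A basis of a two-dimensional code $C$ defines an $\Fq$-linear map $\phi:V\to\FQ^2$. A \textbf{line} of $V$ is a two-dimensional subspace, and a \textbf{point} of $\FQ^2$ is a one-dimensional $\FQ$-subspace.

\begin{definition}
A subspace of $V$ is \textbf{collapsed} if $\phi$ maps it into a point. We let $N=N(C)$ be the number of collapsed lines. The code $C$ is \textbf{admissible} if $\phi$ is injective and no three-dimensional subspace is collapsed.
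\end{definition}

A code is MRD if and only if $N=0$, and then it is admissible. For injective $\phi$, at most one point has a preimage of dimension $j\ge3$. A given point has a given preimage for $(Q)_j\,Q^{n-j}(Q)_{n-j}$ injective maps. So the number of admissible codes is
\begin{equation}\label{eq:An}
A_n=\frac{(Q^2)_n-(Q+1)\sum_{j=3}^n\qbin nj\,Q^{n-j}(Q)_j(Q)_{n-j}}{(Q^2-1)(Q^2-Q)},
\end{equation}
which is a polynomial in $Q$. The \textbf{mass} of an invariant $h$ of admissible codes is
\[
\ms h=\frac1{g_n}\sum_Ch(C)=\frac{q-1}{|\GL_2(Q)|}\sum_Uh(U),
\]
where $U=\phi(V)$ runs over the corresponding $n$-dimensional $\Fq$-subspaces of $\FQ^2$. Both expressions arise by counting the maps $\phi$.

\begin{definition}
If $\phi(\ell)=Av$ with $A\le\FQ$ of $\Fq$-dimension two, the \textbf{type} of the line $\ell$ is the class of $A$ modulo $\FQ^*$. Writing $A=\langle1,x\rangle$ identifies the types with the orbits of $\textup{PGL}_2(q)$ on $\FQ\setminus\Fq$. The type of $\F_{q^2}$ is \textbf{quadratic}, and the others are \textbf{ordinary}. We let $N_j$ be the number of $j$-sets of collapsed lines with pairwise distinct types, so that $N_0=1$ and $N_1=N$. A type shared by two collapsed lines is \textbf{multiple}.
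\end{definition}

The field $K=\{c: cA\subseteq A\}$ is $\Fq$ for an ordinary type and $\F_{q^2}$ for the quadratic one. Give a type the weight $\omega=(q-1)/(|K|-1)$. It then comprises $\omega(Q-1)/(q-1)$ subspaces $A$ and $\omega(q^3-q)$ elements $x$. The number of ordinary types and the elementary symmetric functions of the weights are
\begin{equation}\label{eq:sigma}
\nu=\frac{Q-q-\eps(q^2-q)}{q^3-q},\qquad \sigma_j=\binom\nu j+\frac\eps{q+1}\binom\nu{j-1}.
\end{equation}

\begin{lemma}\label{lem:two}
Distinct collapsed lines $\ell_1,\ell_2$ of an admissible code meet trivially and map to distinct points. If their types differ, $\ell_1+\ell_2$ contains no other collapsed line. Otherwise it contains exactly $|K|+1$ collapsed lines, all of the same type.
\end{lemma}
\begin{proof}
If the first claim failed, $\ell_1+\ell_2$ would be collapsed. So we may assume $\phi(\ell_1+\ell_2)=A_1\times A_2$. The other collapsed lines in this space are the graphs of the scalars $c$ with $cA_1=A_2$.
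\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The first claim is~\eqref{eq:chi}. By Lemma~\ref{lem:two}, the indicator of $N=0$ equals $1-N+N_2$, plus $|K|$ if there is a multiple type.

A space $U$ with a marked collapsed line is given by a point, two $2$-dimensional subspaces $A,B\le\FQ$ and a linear map $B\to\FQ/A$. It is automatically admissible, so $\ms N=\sigma_1^2Q/(q^4(q-1))$. Two collapsed lines determine $U$, which gives $\ms{N_2}=\sigma_2/(q-1)$. The spaces with a given multiple type form the orbit of $A\times A$, whose stabilizer is $\GL_2(K)$. Therefore
\[
\frac{M_4(m)}{g_4}=\frac{A_4}{g_4}-\frac{\sigma_1^2Q}{q^4(q-1)}+\frac{\sigma_2}{q-1}+\frac{\nu\,q(q-1)}{|\GL_2(q)|}+\frac{\eps\,q^2(q-1)}{|\GL_2(q^2)|}.
\]
Substituting \eqref{eq:An} and \eqref{eq:sigma} gives the stated expression.
\end{proof}

\section{The Characteristic Polynomial of $\mL_i(5,m;q)$}\label{sec:five}

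In this section $n=5$. Sums over $E$ run over the isomorphism classes of elliptic curves over $\Fq$, and $\Aut(E)$ is the group of rational automorphisms fixing the origin.

\begin{notation}
We let
\begin{align*}
b_2&=\frac1{30}+\frac{q^3+q^2+q-2}{6q^2(q^2-1)},\\
b_1&=\frac{-q^4-6q^3+33q^2-31q+24}{30}-\frac{7q^5-7q^4+2q^3+7q^2-5q-2}{6q(q^2-1)},
\end{align*}
and, with $A_5$, $\nu$ and $\sigma_j$ as in \eqref{eq:An} and \eqref{eq:sigma},
\begin{align*}
\Phi_1(m)&=\frac{A_5}{g_5}-\sigma_1\frac{(Q-q)(Q-q^2)(Q^2-q^6)}{q^9(q-1)(q^2-1)(q^3-1)}+\sigma_2\frac{(Q-q^2)^2}{q^4(q-1)^2}-\sigma_3(q+1)^3,\\
\Phi_2(m)&=q\nu\left(\frac{(Q-q^2)(Q-q^3)}{q^5(q-1)(q^2-1)}-(q+1)(\sigma_1-1)\right)+\eps\frac{(Q-q^2)(Q-q^4)}{q^4(q^2-1)(q^4-1)},\\
\Phi_3(m)&=b_2Q^2+b_1Q-\eps\frac{q(q-2)}{6(q+1)}Q-\frac45\sum_E\binom{|E(\Fq)|-1}{4}\frac{|E(\FQ)|}{|\Aut(E)|}.
\end{align*}
Finally, $\Phi=\Phi_1+\Phi_2+\Phi_3$.
\end{notation}

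The rest of the section is devoted to the following theorem.

\begin{theorem}\label{thm:five}
For all $m$ and $q$ we have
\begin{align*}
\chi(\mL_2(5,m;q);\lambda)&=\Pi_5+\alpha_1\Pi_4+\big(A_5+[5]M_4(m)\big)\Pi_3+M_5(m)\Pi_2,\\
\chi(\mL_3(5,m;q);\lambda)&=\Pi_5+\alpha_1\Pi_4+M_5(m)\Pi_3,
\end{align*}
where $\alpha_1$ is taken for $i=2$ and $i=3$ respectively, and
\[
M_5(m)=g_5\Big(\Phi(m)+\sum_{d\mid m,\ d\le5}\kappa_d\Big).
\]
The constants are $\kappa_1=-\Phi(1)$, $\kappa_2=\Phi(1)-\Phi(2)$, $\kappa_3=\Phi(1)-\Phi(3)$, $\kappa_4=\Phi(2)-\Phi(4)$ and $\kappa_5=\Phi(1)-\Phi(5)+2q^5/[5]-2$.
\end{theorem}

We start with configurations of three lines. Let $\ell_1,\ell_2,\ell_3$ meet pairwise trivially and span $V$. They have bases $(e_j,f_j)$ with $e_1+e_2+e_3=0$, and there are $g_5/(q^2-q)^3$ such ordered triples. Fix $v_1,v_2,v_3$ spanning $\FQ^2$ with sum zero. The codes mapping the $\ell_j$ injectively into three distinct points correspond to the triples $(x_1,x_2,x_3)\in(\FQ\setminus\Fq)^3$, via $\phi(e_j)=v_j$ and $\phi(f_j)=x_jv_j$.

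\begin{lemma}\label{lem:three}
Such a code is admissible if and only if the spaces $B_j=\langle1,x_j\rangle$ are pairwise distinct and not all of the same type.
\end{lemma}
\begin{proof}
We have $\sum a_jv_j=0$ exactly when $a_1=a_2=a_3$. So $\phi$ is injective if the $B_j$ are distinct, and the preimage of $\FQ v_1$ is larger than $\ell_1$ exactly when $B_2=B_3$. A three-dimensional space collapsed to a point other than the $\FQ v_j$ gives a linear form $f$ on $\FQ^2$ for which the $f(v_j)B_j$ coincide, so the types are equal. Conversely, suppose $c_jB_j=B$ for all $j$. The three $c_j$ lie in $B$, so they satisfy a non-trivial relation $\sum t_jc_j=0$ over $\Fq$. The form with $f(v_j)=t_jc_j$ maps $\phi(V)$ into $B$, and the code is not admissible.
\end{proof}

By Lemmas~\ref{lem:two} and~\ref{lem:three}, a multiple type has exactly $|K|+1$ collapsed lines, which span a hyperplane. Three collapsed lines that are not all of the same type span $V$.

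\begin{lemma}\label{lem:Phi1}
We have $\ms{N_0-N_1+N_2-N_3}=\Phi_1(m)$.
\end{lemma}
\begin{proof}
We obtain the four terms in order. The first is clear. A space $U$ with a marked collapsed line is given by a point, subspaces $A,B\le\FQ$ of dimensions $2$ and $3$, and a linear map $B\to\FQ/A$. It is admissible unless the map is one of the $Q$ multiplications by a scalar. This gives $(Q+1)\qbin m2\qbin m3(Q^3/q^6-Q)$ marked spaces.

For two lines of distinct types we have $U=(B_1\times B_2)+\langle(y_1,y_2)\rangle$. By Lemma~\ref{lem:two}, it is admissible if and only if $y_1\notin B_1$ and $y_2\notin B_2$. This leaves $(Q/q^2-1)^2/(q-1)$ choices of $U$ and gives the third term. Finally, Lemma~\ref{lem:three} gives $\ms{N_3}=\sigma_3(q^3-q)^3/(q^2-q)^3$.
\end{proof}

For a rational subspace $R$ of $\bigwedge^2V$ or of $\bigwedge^2V^*$, let $\dec(R)$ be the number of rational decomposable points of $\PP(R)$. Thus $N(C)=\dec(R_C)$.

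\begin{lemma}\label{lem:dual}
If $\dim R=u$, then $\dec(R^\perp)=(q^2+1)([5]-q^{5-u}[u])+q^{5-u}\dec(R)$.
\end{lemma}
\begin{proof}
The Grassmannian has $[5](q^2+1)$ rational points. The hyperplane defined by a non-zero element of $R$ misses $q^6$ of them if the element is decomposable, and $q^6+q^4$ otherwise~\cite{Nog}. Counting non-incident pairs in two ways gives
\[
[u](q^6+q^4)-q^4\dec(R)=q^{u-1}\big([5](q^2+1)-\dec(R^\perp)\big).\qedhere
\]
\end{proof}

We now turn to four lines $\ell_1,\dots,\ell_4$ that meet pairwise trivially and of which any three span $V$. The kernel $T$ of $\bigoplus\ell_j\to V$ has dimension three and projects onto each $\ell_j$. The kernels of these projections are four distinct rational points $P_1,\dots,P_4$ of the plane $\PP^2=\PP(T)$. Conversely, four distinct points give back $V=(\bigoplus T/P_j)/T$. This is a reflection functor~\cite{BGP}, and it preserves automorphism groups. Summing an invariant over the quadruples of lines and dividing by $g_5$ is therefore the same as summing over the quadruples of points and dividing by $g_3$.

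The space $V^*$ consists of the quadruples $(\psi_j)$ of linear forms on $T$ with $\psi_j(P_j)=0$ and $\sum\psi_j=0$. For $z\in\PP^2(\FQ)$ off the lines $P_jP_k$, let $C_z$ be the two-dimensional code of those quadruples whose members all vanish at $z$. The \textbf{degree} of a point or a code is the degree over $\Fq$ of its field of definition.

\begin{lemma}\label{lem:plane}
Every admissible code collapsing $\ell_1,\dots,\ell_4$ equals $C_z$ for a unique $z$ lying on no rational line, and $z$ has the same degree as the code. For any $z$ on no rational line, $\ell_j$ and $\ell_k$ have the same type in $C_z$ if and only if $z$ lies on a smooth rational conic through $P_j$ and $P_k$. If three of the types are pairwise distinct, then $C_z$ is admissible.
\end{lemma}
\begin{proof}
A code collapses $\ell_j$ when its $j$-th components are multiples of a single form, that is, of a line $L_j$ through $P_j$. For an admissible code $L_j$ is not rational, so the $L_j$ are distinct. Their equations satisfy two independent relations, so they meet in a point $z$, and the code is $C_z$.

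The code $C_z$ maps the $\ell_j$ to distinct points. The type of $\ell_j$ is the orbit of the coordinate of $P_jz$ in the pencil at $P_j$. Two types therefore agree when a rational projectivity between the pencils sends $P_jz$ to $P_kz$. Corresponding lines meet along a rational line if the projectivity is a perspectivity, and along a smooth conic through $P_j$ and $P_k$ otherwise. All such lines and conics occur. If $z$ is on a rational line, then some $L_j$ is rational or all types agree. The remaining claims follow from Lemma~\ref{lem:three}.
\end{proof}

Let $P=\{P_1,\dots,P_4\}$. We set $N_P=5$, $4$ or $q+1$ according to whether the largest collinear subset of $P$ has two, three or four points.

\begin{lemma}\label{lem:N}
Let $z$ lie on no rational line. If no rational cubic contains $P$ and $z$, then $N(C_z)=N_P$. Suppose that exactly one does, say $D$. If $P$ is collinear, then $N(C_z)=|D(\Fq)|$. Otherwise
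\[
N(C_z)=|D(\Fq)|+q\,|P\cap\textup{Sing}(D)|-q\eta,
\]
where $\eta=1$ if $D$ contains a line through three points of $P$, and $\eta=0$ if not.
\end{lemma}
\begin{proof}
Let $F=\sum_j\bigwedge^2\ell_j$. We have $\dim F=4$, because non-zero elements of $\bigwedge^2\ell_1+\bigwedge^2\ell_2$ and of $\bigwedge^2\ell_3+\bigwedge^2\ell_4$ have different supports in $V$. As functions of $z$, the Pl\"ucker coordinates of $C_z$ span the same space as the cubics
\[
(\text{line }P_aP_b)\cdot(\text{a line through }P_j)\cdot(\text{a line through }P_k),\qquad\{a,b,j,k\}=\{1,2,3,4\}.
\]
These span the six-dimensional space of cubics through $P$. If $P$ is not collinear, this follows by restricting to a line that contains exactly two points of $P$. If $P$ is collinear, the residual line pairs span all conics. Hence $R_{C_z}/F$ is the space of rational cubics through $P$ and $z$.

The decomposable points of $F^\perp$ are the codes collapsing the four lines. As in the previous proof, such a code consists of relations among concurrent lines $L_j\ni P_j$. It determines $L_j$ unless the other three lines coincide.

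Suppose that $P$ is not collinear. These codes are then parametrized by the blow-up of $\PP^2$ at $P$, with the strict transform of the line through three points of $P$, if there is one, contracted to a point. The hyperplane section given by $D$ is the pullback of $D$ minus the four exceptional curves. It contains the exceptional curve over $P_j$ exactly when $D$ is singular at $P_j$. It is disjoint from the contracted curve unless it contains it. So its number of rational points is the displayed one.

Suppose that $P$ lies on a line $L$. The codes are then the $C_y$ with $y\notin L$, together with the plane of codes having all $L_j=L$. Write $D=L+\Gamma$. The conic $\Gamma$ contains $z$, so it does not contain $L$. Since $C_y$ tends to that plane as $y$ tends to $L$, the hyperplane does not contain the plane. So the section has $|(\Gamma\setminus L)(\Fq)|+q+1=|D(\Fq)|$ rational points.

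We also obtain $\dec(F^\perp)=q^2+1+qN_P$ in all cases. Now apply Lemma~\ref{lem:dual} to $R_{C_z}$, which has dimension four or five.
\end{proof}

\begin{notation}
For fixed $q$ and two functions of $m$, we write $f\equiv f'$ if $f-f'$ is a linear combination of the indicator functions of $d\mid m$, for $1\le d\le5$. Modulo $\equiv$, we may ignore points and codes of degree at most five. We also write
\[
\E[h]=\tfrac12h(q-1)+\tfrac12h(q+1)+\tfrac1{q-1}h(q).
\]
For a smooth rational conic $\Gamma$ and a rational line $L$, both $\Gamma\setminus L$ and $L\setminus\Gamma$ have the same number $s$ of rational points. Counting secants, external lines and tangents gives
\begin{equation}\label{eq:conic}
\frac1{g_3}\sum_{(\Gamma,L)}h(s)=\E[h(s)/s].
\end{equation}
\end{notation}

\begin{lemma}\label{lem:Phi2}
Let $\theta(s)=\binom s3+q\binom s2-\frac4{s+q+1}\big(\binom s4+(q+1)\binom s3\big)$, and read $4N_4/N$ as $0$ when $N=0$. Then
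\[
M_5(m)/g_5\equiv\Phi_1(m)+\Phi_2(m)+\ms{4N_4/N}+Q\,\E[\theta(s)/s].
\]
\end{lemma}
\begin{proof}
Let $C$ be admissible of degree at least six. It has at most one multiple type. Otherwise, taking two lines of each of two types would put $z$ on two distinct conics, and its degree would be at most four. Define $\rho(C)$ by
\[
\mathbf 1_{N=0}=N_0-N_1+N_2-N_3+4N_4/N+\rho.
\]
If there is no multiple type, then $N_j=\binom Nj$ and $\rho=0$. If the quadratic type is multiple, its $q^2+1$ lines cover a hyperplane, which every other line meets. So $N=q^2+1$ and $\rho=q^2$. If an ordinary type is multiple and there are $N'$ further collapsed lines, then $N_j=\binom{N'}j+(q+1)\binom{N'}{j-1}$, and
\[
\rho=q-qN'+\theta(N').
\]

A space with a given multiple type is equivalent to $(A\times A)+\langle(y_1,y_2)\rangle$. By Lemma~\ref{lem:two}, it is admissible if and only if $y_1,y_2$ are $K$-independent in $\FQ/A$. So these spaces have mass $(Q/q^2-1)(Q/q^2-|K|)/|\GL_2(K)|$. Next apply Lemma~\ref{lem:three} to triples whose first two lines share an ordinary type, and divide by the $q(q+1)$ choices of those two lines. This shows that $N'$ has mass $\nu(q+1)(\sigma_1-1)$ on the codes with an ordinary multiple type. Together, these terms give $\Phi_2(m)$.

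Since $\theta(0)=\theta(1)=0$, it remains to consider $N'\ge2$. Choose $\ell_1,\ell_2$ of the multiple type and two further collapsed lines $\ell_3,\ell_4$. By Lemma~\ref{lem:plane}, such choices correspond to a point $z$ on a smooth conic $\Gamma$ that contains $P_1,P_2$ and neither $P_3$ nor $P_4$. With $L=P_3P_4$, the only rational cubic through $P$ and $z$ is $\Gamma+L$, by B\'ezout's theorem. Lemma~\ref{lem:N} gives $N=s+q+1$, whether $L$ contains none, one or both of $P_1,P_2$. Thus $N'=s$. Each code admits $(q+1)qs(s-1)$ ordered choices of lines, and each pair $(\Gamma,L)$ admits the same number of choices of points. As $|\Gamma(\FQ)|\equiv Q$, the mass of $\theta(N')$ is given by~\eqref{eq:conic}.
\end{proof}

\begin{lemma}\label{lem:Phi3}
We have $\ms{4N_4/N}+Q\,\E[\theta(s)/s]\equiv\Phi_3(m)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:plane}, $\ms{4N_4/N}=g_3^{-1}\sum_P\sum_z4/N(C_z)$. Here $P$ runs over the $4$-subsets of $\PP^2(\Fq)$, and $z$ over the points on no rational line and on no smooth rational conic through two points of $P$. We write $4/N=4/N_P+(4/N-4/N_P)$ and sum the two parts separately.

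There are $q^2(q-1)$ smooth conics through two points, $(q-1)^2$ through three non-collinear points, and $q-2$ through four points in general position. By inclusion--exclusion, the number of smooth conics through at least two points of $P$ is
\[
c_P=6q^2(q-1)-8(q-1)^2+3(q-2),\qquad 6q^2(q-1)-6(q-1)^2,\qquad 6q^2(q-1),
\]
when the largest collinear subset of $P$ has two, three or four points. The number of $z$ is $\equiv Q^2-(q^2+q+c_P)Q$. The sums of $4/(g_3N_P)$ over the three kinds of $P$ are $\frac1{30}$, $\frac1{6(q-1)}$ and $\frac{q-2}{6q^2(q^2-1)}$. Hence the first part is $\equiv b_2Q^2-b'Q$, where
\[
b'=\frac{6q^3-13q^2+20q-14}{30}+\frac{6q^3-11q^2+13q-6}{6(q-1)}+\frac{(q-2)(6q^2-5q+1)}{6q(q^2-1)}.
\]

For the second part, let $z$ have degree at least six and lie on a rational cubic $D\supseteq P$. Three conjugate lines have at most one rational point. So $D$ is either geometrically integral, or $D=\Gamma+L$ with $z$ on a conic $\Gamma$ that is smooth or a pair of conjugate lines. In the latter case $\Gamma$ contains at most one point of $P$, so $L$ contains at least three. By B\'ezout's theorem $D$ is unique, and conversely every point of degree at least six on such a $D$, or on such a $\Gamma$, is an allowed $z$. Table~\ref{tab} lists the cases, with $N$ taken from Lemma~\ref{lem:N}. For integral $D$ we let $s$ be the number of smooth rational points.

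\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.6}
\begin{tabular}{|c|l|l|c|l|}\hline
&$D$&$P$&$N$&$\sum_P(4/N-4/N_P)$\\\hline
1&smooth&any&$s$&$-\frac45\binom{s-1}4$\\\hline
2&integral, singular&smooth points&$s+1$&$(\frac4{s+1}-\frac45)\binom s4-\frac15\binom{s-1}3$\\\hline
3&integral, singular&meets $\textup{Sing}(D)$&$s+q+1$&$(\frac4{s+q+1}-\frac45-\frac1{5s})\binom s3$\\\hline
4&$\Gamma$ smooth&$P\not\subseteq L$&$s+1$&$s(\frac4{s+1}-1)\binom s3$\\\hline
5&$\Gamma$ smooth&$P\subseteq L$&$s+q+1$&$(\frac4{s+q+1}-\frac4{q+1})\big(\binom s4+(q+1-s)\binom s3\big)$\\\hline
6&vertex of $\Gamma$ off $L$&any&$q+2$&$-\binom q3$\\\hline
7&vertex of $\Gamma$ on $L$&$P\subseteq L$&$q+1$&$0$\\\hline
\end{tabular}
\caption{The cubics through $P$ and $z$. Rows 1--3 are averaged over the plane embeddings.\label{tab}}
\end{table}

We explain the averages. Up to projectivities, an integral cubic with a marked smooth rational point is the same as a Weierstrass cubic $E$ with one of its $s$ line bundles of degree three. Thus $g_3^{-1}\sum_D$ equals the sum over Weierstrass cubics, weighted by $1/|\Aut(E)|$, of the average over these line bundles. Three distinct smooth points are collinear for exactly one line bundle, so on average there are $\binom s3/s$ collinear triples. Each set $P$ containing one has $4/N_P=1$ instead of $4/5$. This gives rows 1--3. The singular Weierstrass cubics are the split node, the non-split node and the cusp. They have $(s,|\Aut|)=(q-1,2)$, $(q+1,2)$ and $(q,q-1)$, so their weighted sum is $\E$.

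Row 1 gives the sum over elliptic curves in $\Phi_3$. In rows 2--5 the number of $z$ is $\equiv Q$. Let $\gamma(s)$ be the sum of rows 2 and 3, plus $1/s$ times the sum of rows 4 and 5 and $\theta(s)$. By~\eqref{eq:conic}, these rows and the term in $\theta$ contribute $Q\,\E[\gamma]$. The denominators $s+1$ and $s+q+1$ cancel, leaving
\begin{align*}
\gamma(s)&=\frac{-s^4+s^3+11s^2-25s+14+15q(s-1)}{30}-\frac{4}{(q+1)s}\left(\binom s4+(q+1-s)\binom s3\right),\\
\E[\gamma]&=\frac{-q^4+20q^2-11q+10}{30}-\frac{(q-2)(q^2+q-5)}{6(q+1)}.
\end{align*}
We have $\E[\gamma]-b'=b_1$. In row 6 there are $g_3/(2(q^2-1))$ pairs $(\Gamma,L)$, and the number of $z$ is $\equiv2\eps Q$. This gives the remaining term of $\Phi_3$.
\end{proof}

We still need the value for $m=5$. It agrees with the classification of Longobardi and Pepe~\cite{LP}, the codes being the twisted Gabidulin codes of~\cite{She}. Since their result is stated for linear sets, we include a direct count.

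\begin{proposition}\label{prop:m5}
We have $M_5(5)=2g_5(q^5/[5]-1)$.
\end{proposition}
\begin{proof}
Let $C$ be MRD and $W=R_C^\perp$, the span of the conjugates of its Pl\"ucker vector. Since $\dim W\le5$ and $\dec(R_C)=0$, Lemma~\ref{lem:dual} forces $\dim W=5$ and $\dec(W)=0$. Let $Z$ be the intersection of $\PP(W)$ with the Grassmannian, which has dimension six and degree five. Then $Z$ has no rational point. It is connected~\cite{FH}, its components have positive dimension, and their degrees add up to at most five by B\'ezout's inequality.

Let $Z_0$ be a component through $C$, with $d$ conjugates. Suppose $d<5$. Then $Z_0$ contains all conjugates of $C$ and spans $\PP(W)$. If it is a curve, it has degree four or five, so $d=1$ and its geometric genus is at most one. It then has a rational point. If $\dim Z_0\ge2$, Castelnuovo's bound on the quadrics containing $Z_0$ leaves two cases. Either $Z$ is cut out by at most two quadrics, and has a rational point by Chevalley--Warning. Or $Z_0$ is a cubic scroll, so that $d=1$ and its directrix or vertex is rational. Every case is a contradiction, so $Z$ is the union of five conjugate linear spaces.

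By connectedness, $Z_0$ contains some $C'$ defined over $\F_{q^5}$ together with its conjugate under $x\mapsto x^{q^{-r}}$, for some $r\in\{1,2\}$. These two codes are collinear in the Grassmannian, so they share a vector $v\neq0$. Write $v_j=v^{q^{rj}}$, so that $v_0,v_1\in C'$. Let $W'\le W$ be spanned by the conjugates of $C'$. If $v$ has rank one, every vector of $W'$ is decomposable. If its rank is two, three or four, then $C'=\langle v_0,v_1\rangle$ and $W'\le\bigwedge^2S$ for a rational $S$ of dimension four. Then $Z\cap\PP(W')$ contains a line and is cut out by at most one quadric, so it has a rational point. Hence $v$ has rank five and $W=\langle v_j\wedge v_{j+1}:j\in\Z/5\rangle$.

For such a $W$, the variety $Z$ is the pentagon formed by the codes $\langle v_0,av_1+bv_{-1}\rangle$ and their conjugates. It has no rational point, and it determines $r$ and the Galois orbit of $\langle v\rangle$. So there are $2g_5/(5[5])$ spaces $W$. The conjugates of such a code span $W$ exactly when $a$ and $b$ have different norms, and then the code is MRD by Lemma~\ref{lem:dual}. Each pentagon thus contributes $5(q^5-[5])$ codes.
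\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Lemmas~\ref{lem:Phi2} and~\ref{lem:Phi3} give $M_5(m)/g_5\equiv\Phi(m)$. The constants $\kappa_d$ are determined by $M_5(m)=0$ for $m\le4$ and by Proposition~\ref{prop:m5}. Now use~\eqref{eq:chi}. We have $\alpha_2(3,5,m;q)=\alpha_3(2,5,m;q)=M_5(m)$ by duality. A two-dimensional code with $d(C)\ge3$ is either admissible, or $\phi$ has a one-dimensional kernel and induces an MRD code of length four. Hence $\alpha_2(2,5,m;q)=A_5+[5]M_4(m)$.
\end{proof}

\section{Whitney Numbers and Modular Forms}\label{sec:hecke}

In this section we evaluate the sum over elliptic curves and prove the following.

\begin{theorem}\label{thm:23}
Let $i\in\{2,3\}$. The lattice $\mL_i(5,m;q)$ is polynomial if and only if $m\le5$. For all $n\ge5$ and $m\ge6$, neither $w_3(2,n,m;q)$ nor $w_2(3,n,m;q)$ is a polynomial in $q$.
\end{theorem}

Let $s_k$ be the dimension of the space of cusp forms of weight $k$ for $\textup{SL}_2(\Z)$. For $q=p^r$, let $\Tr_k(q)$ be the sum of the $r$-th powers of the roots of $x^2-a_p(f)x+p^{k-1}$, over the normalized eigenforms $f$ in this space. These $2s_k$ roots have absolute value $p^{(k-1)/2}$~\cite{Weil}. Let $\xi,\bar\xi$ be the Frobenius eigenvalues of $E$. By~\cite{Bir,Iha,Del69},
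\begin{equation}\label{eq:ES}
\sum_E\frac{\xi^k+\xi^{k-1}\bar\xi+\dots+\bar\xi^k}{|\Aut(E)|}=
\begin{cases}q&\text{if }k=0,\\0&\text{if $k$ is odd},\\-1-\Tr_{k+2}(q)&\text{if $k\ge2$ is even.}\end{cases}
\end{equation}
Expanding with $|E(\Fq)|=q+1-\xi-q/\xi$ gives $24\binom{|E(\Fq)|-1}4=\sum_{j=-4}^4c_j\xi^j$, where $c_{-j}=q^jc_j$ and
\[
c_0=q^4+6q^3-19q^2+16q,\quad c_1=(6-4q)(q^2+1),\quad c_2=6q^2-14q+11,\quad c_3=6-4q,\quad c_4=1.
\]
Since $s_k=0$ for $k<12$, each $\Phi(d)$ with $d\le5$ is a rational function of $q$. For fixed $m\ge6$, Theorem~\ref{thm:five} and~\eqref{eq:ES} show that $30M_5(m)/g_5$ is a rational function of $q$ plus
\begin{equation}\label{eq:Tm}
T_m(q)=\sum_{j=-4}^4c_j\big(q\,\Tr_{m+j}(q)-\Tr_{m+j+2}(q)\big).
\end{equation}

\begin{example}
We have $M_5(6)=g_5(\Phi(6)-\Phi(3)-\Phi(2)+\Phi(1))$ and $T_6=-\Tr_{12}$. Expanding gives~\eqref{eq:tau}, with $\Tr_{12}(q)$ in place of $\tau(q)$ when $q$ is not prime. Thus $M_5(6)/g_5$ equals $290$ for $q=2$ and $101676$ for $q=3$. The proportion of MRD codes among the two-dimensional codes in $\F_{q^6}^5$ tends to $11/30$ as $q\to\infty$.
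\end{example}

\begin{lemma}\label{lem:nonpoly}
For $m\ge6$, the number $M_5(m)$ is not a polynomial in $q$.
\end{lemma}
\begin{proof}
Otherwise $T_m$ is a polynomial. Fix a prime $p$. As a function of $r$, the number $T_m(p^r)$ is a combination of exponentials $\beta^r$ in which $|\beta|$ is an odd power of $\sqrt p$. No such $\beta$ is a power of $p$, so all their coefficients vanish. Add up the coefficients of the $\beta$ with the same absolute value. This shows that \eqref{eq:Tm} vanishes when $q$ is replaced by $x^2$ and $\Tr_k$ by $2s_kx^{k-1}$. With $\delta_t=s_{t+2}-s_t$, we obtain
\[
c_0(x^2)\,\delta_m+\sum_{j=1}^4c_j(x^2)\,x^j(\delta_{m+j}+\delta_{m-j})=0.
\]
The polynomials $c_j(x^2)x^j$ have distinct degrees, so $\delta_{m+j}=-\delta_{m-j}$ for $0\le j\le4$.

The non-zero $\delta_t$ with $t\ge2$ are the values $1,-1,1$ at $t=12h-2,\,12h,\,12h+2$, for $h\ge1$. The interval $[m-4,m+4]$ contains one of these $t$, so it contains a pair $12h$, $12h\pm2$ symmetric about $m$. Then $m=12h\pm1$, and $\delta_{m\mp3}=1$ while $\delta_{m\pm3}=0$. This is a contradiction.
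\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:23}]
The first claim follows from Theorem~\ref{thm:five}, Proposition~\ref{prop:m5} and Lemma~\ref{lem:nonpoly}. Now fix $m\ge6$ and $(i,j)\in\{(2,3),(3,2)\}$. The \textit{support} of $X\le\FQ^n$ is the smallest rational subspace containing it. For a $j$-dimensional $X\in\mL_i(n,m;q)$, it has dimension at most $ij=6$. Grouping by support gives
\[
w_j(i,n,m;q)=\sum_{s\le6}\qbin ns\,\bar w_s,
\]
where $\bar w_s$ is the contribution of a fixed support of dimension $s$. By Theorems~\ref{thm:four} and~\ref{thm:five}, both $\bar w_s$ for $s\le4$ and $\bar w_5-M_5(m)$ are polynomials in $q$. By Lemma~\ref{lem:nonpoly}, it suffices to show that $\bar w_6$ is a rational function of $q$.

If the support has dimension six, then $X=\langle v_1,\dots,v_j\rangle$ for vectors of rank $i$ with independent supports. Let $B_t\le\FQ$ be spanned by the entries of $v_t$. The vector $\sum a_tv_t$ has rank $\dim\sum a_tB_t$, so its rank is at most $i$ exactly when the non-zero $a_tB_t$ coincide. Group the $B_t$ into classes modulo $\FQ^*$. Each class has a multiplicity $r$ and a field $K=\{c:cB_t\subseteq B_t\}$, which is $\Fq$ or $\F_{q^i}$. The interval $[0,X]$ is the product of the subspace lattices of the spaces $K^r$. The multiset of classes determines the $\GL_6(q)$-orbit of $X$, and the stabilizer is $\prod\GL_r(K)$. Finally, there is one class with $K=\F_{q^i}$ if $i\mid m$ and none otherwise, and the number of remaining classes is a rational function of $q$. Hence so is $\bar w_6$.
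\end{proof}

\section{Polynomiality}\label{sec:poly}

We now answer the polynomiality question for every pair $(i,n)$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1\le i\le n$. The following are equivalent.
\begin{enumerate}
\item $\mL_i(n,m;q)$ is polynomial for every $m$.
\item $\mL_i(n,m;q)$ is polynomial for every sufficiently large $m$.
\item $n\le4$ or $i\in\{1,n-1,n\}$.
\end{enumerate}
\end{theorem}

Only the implication from 2 to 3 requires further work. Fix $n\ge5$ and $2\le k\le n-2$, and let $f_m(q)$ be the number of $k$-dimensional MRD codes in $\FQ^n$. Since $f_m(q)=\alpha_k(n-k,n,m;q)$, it suffices to show that $f_m$ is not a polynomial for infinitely many $m$. By duality we may assume $k\le n-k$.

We have $f_m(q)=|Y_{k,n}(\FQ)|$, where $Y_{k,n}$ is the complement in the Grassmannian of the hyperplanes defined by the rational decomposable vectors. This is a smooth affine variety over $\Fq$ of dimension $e=k(n-k)$. The trace formula gives
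\[
f_m(q)=\sum_\xi n_\xi\,\xi^m,
\]
with integers $n_\xi$ and algebraic integers $\xi$ that depend on $q$ but not on $m$. We use $2$-adic cohomology, for which we refer to~\cite{Mil}. We fix an embedding of $\overline\Q$ in $\overline\Q_3$, and \textit{unit} means $3$-adic unit.

\begin{lemma}\label{lem:unit}
Let $q=3$. Then $(-1)^en_\xi\ge0$ for every unit $\xi$, and $n_{\xi_0}\ne0$ for the unit root $\xi_0$ of $x^2+x+3$.
\end{lemma}
\begin{proof}
For any variety $Y$ over $\Fq$ and $j>\dim Y$, the Frobenius eigenvalues on $H^j_c(Y)$ are algebraic integers divisible by $q$~\cite[Expos\'e XXI, 5.2.2]{SGA}. If $Y$ is smooth and affine, then $H_c^j(Y)=0$ for $j<\dim Y$. So for $Y_{k,n}$ the units occur only in $H_c^e$, which proves the first claim.

The curve $y^2=x^3-x^2+1$ has five points over $\F_3$, and $\xi_0$ is one of its eigenvalues. By Theorem~\ref{thm:five}, $\xi_0^m$ has a positive coefficient in $M_5(m)$. Hence $\xi_0$ occurs in $H_c^6(Y_{2,5})$.

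An MRD code has a generator matrix $(I_k\mid X)$. All entries of $X$ are non-zero, and its top left $2\times3$ block $X_0$ defines an MRD code $(I_2\mid X_0)$, obtained by shortening and puncturing. Thus $Y_{k,n}$ is a dense open subset of $Y'=Y_{2,5}\times\mathbb G_m^{e-6}$. Frobenius acts trivially on $H_c^1(\mathbb G_m)$, so $\xi_0$ occurs in $H_c^e(Y')$ by the K\"unneth formula. In the exact sequence
\[
H_c^e(Y_{k,n})\longrightarrow H_c^e(Y')\longrightarrow H_c^e(Y'\setminus Y_{k,n}),
\]
the last term has no unit eigenvalue, because $\dim(Y'\setminus Y_{k,n})<e$. So $\xi_0$ occurs in the first term.
\end{proof}

The next lemma bounds the coefficients of $f_m$, should it be a polynomial. Bounds of this kind for moment $L$-functions appear in~\cite{FW}.

\begin{lemma}\label{lem:growth}
There are positive integers $a,D,M$, depending only on $k$ and $n$, with the following properties.
\begin{enumerate}
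\item If $f_m$ is a polynomial in $q$, then $Df_m\in\Z[x]$, and its coefficients are $O(m^a)$ with an implied constant depending only on $k$ and $n$.
\item If $q=3^r$ and $n_\xi\neq0$, then $\xi^M$ is congruent to $0$ or $1$ modulo $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $R'\le\bigwedge^kV$, let $G_{R'}$ be the linear section of the Grassmannian that it defines. M\"obius inversion gives
\begin{equation}\label{eq:flags}
f_m(q)=\sum_{R\le R'}(-1)^t\,q^{\binom t2}\,|G_{R'}(\FQ)|,\qquad t=\dim R'/R,
\end{equation}
where $R$ runs over the subspaces with no non-zero rational decomposable vector.

The pairs $R\le R'$ are the $\Fq$-points of a union of flag varieties over $\F_3$. We apply Galois stratification \cite[Chapters 30--31]{FJ}. It partitions this union into finitely many smooth connected varieties $S$ with finite \'etale Galois covers $S'\to S$. For all large $q=3^r$, the condition on $R$ at a point of $S(\Fq)$ depends only on its Frobenius class in $\textup{Gal}(S'/S)$. After refining, we may assume that the groups $H^j(G_{R'},\Z_2)$ modulo torsion form lisse sheaves $\mathcal F_j$ on each $S$, and that $\mathcal F_j/2$ is constant on $S'$.

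In particular, the Betti numbers of the $G_{R'}$ are bounded independently of $r$. Their zeta functions have rational coefficients, so by~\eqref{eq:flags} the $\xi$ with $n_\xi\ne0$ have bounded degree over $\Q$. They therefore lie in a single finite extension of $\Q_3$, which gives part 2.

For part 1, we use the identity
\[
\textup{tr}(g^m\mid\mathcal F)=\sum_{u\ge1}(-1)^{u-1}u\ \textup{tr}\big(g\mid\textup{Sym}^{m-u}\mathcal F\otimes\textstyle\bigwedge^u\mathcal F\big).
\]
For $\mathcal F=\mathcal F_j$ it has a bounded number of terms. Each sheaf $\mathcal G$ on the right has rank $O(m^a)$ for a fixed $a$, and $\mathcal G/2$ is constant on $S'$. Hence
\[
\dim H_c^*(S',\mathcal G\otimes\Q_2)\le\textup{rank}(\mathcal G)\cdot\dim H_c^*(S',\Z/2)=O(m^a).
\]
Expand the condition on $R$ in the irreducible characters of $\textup{Gal}(S'/S)$. The cohomology on $S$ of the twist of $\mathcal G$ by an irreducible representation is a summand of its cohomology on $S'$. The trace formula now gives $f_m(3^r)=\sum_\beta b_\beta\beta^r$ for all large $r$. Here each $Db_\beta$ is a sum of $O(m^a)$ roots of unity, where $D$ is the product of the orders of the Galois groups. If $f_m$ is a polynomial, its coefficient of $x^j$ is $b_{3^j}$ and is a rational number. This proves part 1.
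\end{proof}

\begin{lemma}\label{lem:newton}
Let $g=\sum u_jx^j\in\Z[x]$ and $h\ge1$, and suppose that $3^h$ divides $g(3^r)$ for all $r\ge1$. Then $v_3(u_j)\ge h-j\lceil\sqrt{2h}\,\rceil$ for all $j$.
\end{lemma}
\begin{proof}
Let $g\neq0$ and $r_0=\lceil\sqrt{2h}\,\rceil$. The function $\varphi(r)=\min_j(v_3(u_j)+jr)$ is concave and piecewise linear, with non-negative integer slopes and $\varphi(0)\ge0$. Suppose $\varphi(r_0)<h$. At each $r\in\{1,\dots,r_0\}$ the minimum is attained twice, since otherwise $v_3(g(3^r))=\varphi(r)<h$. The slope therefore drops at each of these points, so $\varphi(r_0)\ge1+2+\dots+r_0\ge h$. This contradiction shows that $\varphi(r_0)\ge h$, as claimed.
\end{proof}

We conclude with a finite difference argument, in the spirit of Hall's work on pseudo-polynomials~\cite{Hall}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement 3 implies statement 1 by~\eqref{eq:chi}, the case $i=1$ recalled after it, and Theorem~\ref{thm:four}. Statement 1 trivially implies statement 2. It remains to derive a contradiction from the assumption that $f_m$ is a polynomial for all large $m$.

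For large $t$, write $F_t=Df_{Mt}=\sum_ju_j(t)x^j\in\Z[x]$, and let $\Delta$ be the forward difference in $t$. For $q=3^r$ we have
\begin{equation}\label{eq:diff}
\Delta^hF_t(q)=D\sum_\xi n_\xi\,\xi^{Mt}(\xi^M-1)^h.
\end{equation}
By part 2 of Lemma~\ref{lem:growth}, this is divisible by $3^h$ when $t\ge h$.

Fix $j$, and let $h$ be large and $h\le t\le3h$. By Lemma~\ref{lem:newton}, the integer $\Delta^hu_j(t)$ is divisible by $3^{h-j\lceil\sqrt{2h}\rceil}$. By part 1 of Lemma~\ref{lem:growth}, it is $O(2^hh^a)$. Hence it is zero, and $u_j$ agrees on $[h,4h]$ with a polynomial of degree less than $h$. The intervals for $h$ and $h+1$ share more than $h$ integers, so these polynomials coincide. Thus $u_j(t)$ is a polynomial in $t$ for large $t$. Its degree is at most $a$, by the growth bound.

Each coefficient of $\Delta^{a+1}F_t$ therefore vanishes for large $t$, so $\Delta^{a+1}F_t(3)$ tends to zero in $\Z_3$. Take $q=3$ and $h=a+1$ in~\eqref{eq:diff}, and group the terms by the value of $\xi^M$. By Vandermonde's determinant, each group tends to zero. The group containing $\xi_0$ is
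\[
D\Big(\sum_{\xi^M=\xi_0^M}n_\xi\Big)(\xi_0^M-1)^{a+1}\,\xi_0^{Mt}.
\]
The inner sum is non-zero by Lemma~\ref{lem:unit}. Moreover $\xi_0$ is a unit, and it is not a root of unity because $|\xi_0|=\sqrt3$. So this expression has constant finite valuation, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not locate the exceptional values of $m$. Theorem~\ref{thm:23} does so for $n=5$, and for $i\in\{2,3\}$ it leaves undecided only finitely many $m$, all at most five. For $4\le i\le n-2$, we do not know whether polynomiality fails for all sufficiently large $m$.
\end{remark}

\end{document}
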